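\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CB}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SB}{\mathbb{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Cinfty}{\C^{\infty}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\title{An elementary proof of the approximation theorem\\
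for real algebraic homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y$ be a real algebraic variety with a transitive action of a linear
real algebraic group. Bochnak and Kucharz showed that a continuous or
$\Cinfty$ map into $Y$ is a limit of regular maps as soon as its homotopy
class contains a regular map. We give a short proof of their theorem which
needs neither sprays nor the unirationality of linear algebraic groups. On
a compact set, two homotopic maps differ by a product of matrix
exponentials, and an explicit substitution approximates each exponential
by rational functions without leaving the group.

\medskip
\noindent\textbf{Key words and phrases.} Regular map, approximation,
homotopy, homogeneous space, one-parameter subgroup.

\smallskip
\noindent\textbf{Mathematics subject classification (2020).} 14P05, 14P25,
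20G20.
\end{abstract}

\section{Introduction}\label{sec:1}

This note is concerned with regular approximation of maps whose target is
a homogeneous space. Its purpose is to derive the basic result on the
subject, Theorem~\ref{th-1-1} below, from the Jordan normal form, the
inverse function theorem and the Weierstrass approximation theorem.

Our terminology agrees with \cite{BCR,BK}. Up to isomorphism, a \emph{real
algebraic variety} is an algebraic subset of some $\R^N$; all
quasiprojective varieties are of this form. A map between such sets is
\emph{regular} if its components are quotients of polynomials with
denominators vanishing nowhere on the source. A \emph{linear real
algebraic group} $G$ is, up to isomorphism, a Zariski closed subgroup of
some $\GL_n(\R)$. A \emph{homogeneous space} for $G$ is a real algebraic
variety $Y$ together with a transitive action $(a,y)\mapsto a\cdot y$ that
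is regular as a map $G\times Y\to Y$. Both $G$ and $Y$ are nonsingular, so
$G$ is a Lie group acting on a $\Cinfty$ manifold. We write $\g$ for its
Lie algebra.

Topological terms refer to the Euclidean topology. On spaces of maps, the
$\C^0$ topology is that of uniform convergence on compact sets, and the
$\Cinfty$ topology is that of uniform convergence, with all derivatives,
on compact sets. Composition of maps is continuous in both. By the
Weierstrass approximation theorem, polynomial functions on an algebraic
set $X$ are dense in $\C^0(X,\R)$, and also in $\Cinfty(X,\R)$ when $X$ is
nonsingular.

The theorem in question is due to Bochnak and Kucharz
\cite[Theorem~1.1]{BK}. None of $X$, $Y$, $G$ is assumed to be compact or
connected.

\begin{theorem}\label{th-1-1}
Let $Y$ be a homogeneous space for a linear real algebraic group $G$, and
let $k=0$ or $k=\infty$. Let $f\colon X\to Y$ be a $\C^k$ map defined on a
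real algebraic variety $X$, which is assumed to be nonsingular if
$k=\infty$. The following are equivalent:
\begin{enumerate}[label=\normalfont(\alph*)]
\item $f$ is a limit of regular maps $X\to Y$ in the $\C^k$ topology.
\item The homotopy class of $f$ contains a regular map.
\end{enumerate}
\end{theorem}

That (a) implies (b) is standard. The variety $X$ has a compact
deformation retract $K$ \cite[Corollary~9.3.7]{BCR}. As $Y$ is a manifold,
any map close enough to $f$ on $K$ is homotopic to $f$ on $K$, and hence
on $X$.

We prove the converse in Section~\ref{sec:4}, by combining two independent
facts. First, for each $A\in\g$ the curve $t\mapsto\exp(tA)$ is a limit of
regular maps $\R\to G$ (Section~\ref{sec:2}). Second, if $f$ is homotopic
to $h$, then on any given compact subset of $X$ one has
\begin{equation}\label{eq-1-1}
f(x)=\exp(u_1(x)A_1)\cdots\exp(u_r(x)A_r)\cdot h(x)
\end{equation}
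for some $A_j\in\g$ and some real-valued functions $u_j$
(Section~\ref{sec:3}). When $h$ is regular, it remains to replace the
exponentials in \eqref{eq-1-1} by regular curves and the $u_j$ by
polynomials.

The proof in \cite{BK} adapts Gromov's method of sprays \cite{Gromov}. It
starts from Chevalley's theorem that irreducible linear algebraic groups
are unirational \cite{Chevalley54}, which yields a dominating spray for
$Y$. A homotopy of sections of $X\times Y\to X$ is then lifted to an
iterated spray, with the help of splittings of vector bundles. Singular
varieties $X$ require a further argument, in which the maps and the
homotopy are extended to a neighborhood of $X$ and smoothed. The later
developments known to us also rest on sprays; see \cite{Banecki,Kucharz},
and the account of joint work of Banecki and Kucharz in
\cite[Section~1]{Banecki}. The present proof uses no structure theory of
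algebraic groups, no vector bundles and no smoothing of homotopies, and
the singularities of $X$ play no role in it. Unirationality over $\R$
comes out as a by-product (Corollary~\ref{cor-4-2}). On the other hand,
sprays also apply to targets without a group action, about which we say
nothing.

Several ideas used below come from earlier work. Behind
Section~\ref{sec:2} lies Chevalley's description of the Zariski closure of
a one-parameter group through the integer relations among eigenvalues
\cite[Chapter~II]{Chevalley51}. Products of rational curves in $G$ occur
in Koll\'ar's appendix to \cite{BK}, where they are obtained from the
Iwasawa decomposition and the roots. Cutting a homotopy into short steps
and approximating the parameters of each step goes back to the Runge
theorems of Cartan and Grauert for maps into complex Lie groups (see
\cite{Grauert}), and is also the scheme of \cite{BK}. In
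Lemma~\ref{lem-3-4} we glue local solutions by composing them, as is done
for sprays in \cite[3.5.B]{Gromov} and \cite[Section~3]{Banecki}.

\section{One-parameter subgroups}\label{sec:2}

Here we treat the maps $\R\to G$, $t\mapsto\exp(tA)$. Everything will be
reduced to two groups, $\R^*=\R\setminus\{0\}$ and the unit circle
$\SB^1\subset\CB=\R^2$, so we consider these first.

\begin{example}\label{ex-2-1}
Let $\alpha,\beta\in\R$. For every positive integer $m$, the formulas
\begin{equation*}
t\mapsto\Bigl(1+\frac{\alpha t}{m}+\frac{\alpha^2t^2}{m^2}\Bigr)^m
\qquad\text{and}\qquad
t\mapsto\Bigl(\frac{2m+i\beta t}{2m-i\beta t}\Bigr)^m
\end{equation*}
define regular maps $\R\to\R^*$ and $\R\to\SB^1$, respectively. As
$m\to\infty$, they tend to $e^{\alpha t}$ and $e^{i\beta t}$, uniformly
for $t$ in any bounded subset of $\CB$. By the Cauchy estimates, they
converge on $\R$ in the $\Cinfty$ topology.
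\end{example}

We want to substitute these functions for the scalar exponentials that
occur in $\exp(tA)$. To stay inside $G$, the substitution has to respect
the multiplicative relations among those exponentials. This is achieved by
performing it on a basis.

\begin{proposition}\label{prop-2-2}
Let $G$ be a linear real algebraic group and let $A\in\g$. Then the map
$\R\to G$, $t\mapsto\exp(tA)$ is a limit of regular maps $\R\to G$ in the
$\Cinfty$ topology.
\end{proposition}

\begin{proof}
Using the embedding $a\mapsto\diag(a,1/\det a)$, we may assume that $G$ is
an algebraic subset of the space of all real square matrices of some size.

Let $\alpha_1,\ldots,\alpha_p$ be a $\Z$-basis of the subgroup of $\R$
generated by the real parts of the eigenvalues of $A$, and let
$\beta_1,\ldots,\beta_q$ be a $\Z$-basis of the subgroup generated by
their imaginary parts. Such bases (possibly empty) exist because both
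groups are finitely generated and torsion free. Put
$M=\R\times(\R^*)^p\times(\SB^1)^q$ and define
\begin{equation*}
c\colon\R\to M,\quad
c(t)=(t,e^{\alpha_1t},\ldots,e^{\alpha_pt},
e^{i\beta_1t},\ldots,e^{i\beta_qt}).
\end{equation*}
Let $\LC$ be the $\CB$-algebra of functions of $(\tau,x,z)\in M$ spanned
by the monomials
\begin{equation*}
\tau^lx^{\mu}z^{\nu},\qquad l\in\Z_{\geq0},\ \mu\in\Z^p,\ \nu\in\Z^q.
\end{equation*}
Since $\bar z_j=z_j^{-1}$ on $M$, the real part of any function in $\LC$
belongs to $\LC$ and is regular.

The composite of $\tau^lx^{\mu}z^{\nu}$ with $c$ is $t^le^{\lambda t}$,
where
\begin{equation}\label{eq-2-1}
\lambda=\sum_{j=1}^p\mu_j\alpha_j+i\sum_{j=1}^q\nu_j\beta_j.
\end{equation}
Distinct pairs $(\mu,\nu)$ give distinct numbers $\lambda$, and the
functions $t^le^{\lambda t}$, for distinct pairs $(l,\lambda)$, are
linearly independent over $\CB$. Therefore
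\begin{equation}\label{eq-2-2}
\text{if $\varphi\in\LC$ and $\varphi\circ c=0$, then $\varphi=0$.}
\end{equation}

By the Jordan normal form, each entry of $\exp(tA)$ is a linear
combination of functions $t^le^{\lambda t}$ with $\lambda$ an eigenvalue
of $A$. All eigenvalues are of the form \eqref{eq-2-1}, so
\begin{equation*}
\exp(tA)=P(c(t))\quad\text{for all } t\in\R,
\end{equation*}
where $P$ is a matrix with entries in $\LC$. Passing to real parts, we may
assume that $P$ is real-valued. If $Q$ is a polynomial vanishing on $G$,
then $Q\circ P\in\LC$ and $Q\circ P\circ c=0$, whence $Q\circ P=0$ by
\eqref{eq-2-2}. Thus $P$ is a regular map from $M$ into $G$.

Keep the first component of $c$ and approximate the others as in
Example~\ref{ex-2-1}. This gives regular maps $c_m\colon\R\to M$ that
converge to $c$ in the $\Cinfty$ topology. The regular maps
$P\circ c_m\colon\R\to G$ then converge to $P\circ c$, as required.
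\end{proof}

\section{Products of exponentials}\label{sec:3}

The goal of this section is the factorization \eqref{eq-1-1}. No algebraic
geometry is involved.

\begin{notation}\label{not-3-1}
In this section $G$ is a Lie group, with Lie algebra $\g$, acting smoothly
and transitively on a $\Cinfty$ manifold $Y$ (both second countable), and
$\dist$ is a metric defining the topology of $Y$. For each $y\in Y$, the
orbit map $G\to Y$, $a\mapsto a\cdot y$ is surjective and of constant
rank, hence a submersion.
\end{notation}

\begin{definition}\label{def-3-2}
Let $k=0$ or $k=\infty$, and let $S$ be a topological space or a $\Cinfty$
manifold, accordingly. A map $g\colon S\to G$ is \emph{$\C^k$ elementary}
if
\begin{equation*}
g(x)=\exp(u_1(x)A_1)\cdots\exp(u_r(x)A_r)\quad\text{for all } x\in S,
\end{equation*}
for some $r\geq0$, some $A_j\in\g$ and some $\C^k$ functions
$u_j\colon S\to\R$.
\end{definition}

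Pointwise products and inverses of $\C^k$ elementary maps are $\C^k$
elementary. So is $g\circ\psi$, whenever $g$ is $\C^k$ elementary and
$\psi$ is a $\C^k$ map.

\begin{lemma}\label{lem-3-3}
For every point $y_0\in Y$ there are an open neighborhood $V$ of $y_0$ and
a $\Cinfty$ elementary map $s\colon Y\to G$ such that $s(y)\cdot y_0=y$
for all $y\in V$.
\end{lemma}

\begin{proof}
Choose $A_1,\ldots,A_d\in\g$ that are sent to a basis of $T_{y_0}Y$ by the
derivative of the orbit map, and set $E(v)=\exp(v_1A_1)\cdots\exp(v_dA_d)$
for $v\in\R^d$. By the inverse function theorem, $v\mapsto E(v)\cdot y_0$
has a $\Cinfty$ local inverse defined near $y_0$. Multiplying this inverse
by a bump function, we obtain a $\Cinfty$ map $u\colon Y\to\R^d$ that
agrees with it on an open neighborhood $V$ of $y_0$. Take $s=E\circ u$.
\end{proof}

\begin{lemma}\label{lem-3-4}
For every compact set $L\subseteq Y$ there are a number $\delta>0$ and a
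$\Cinfty$ elementary map $a\colon Y\times Y\to G$ such that
\begin{equation}\label{eq-3-1}
a(y,z)\cdot y=z
\end{equation}
for all $y\in Y$ and $z\in L$ with $\dist(y,z)<\delta$.
\end{lemma}

\begin{proof}
Say that a $\Cinfty$ elementary map $a\colon Y\times Y\to G$ is
\emph{adapted} to a set $V\subseteq Y$ if $a(z,z)=1$ for all $z\in Y$, and
\eqref{eq-3-1} holds in a neighborhood of $(w,w)$ for all $w\in V$. Since
$L$ is compact, it is enough to find a map adapted to $L$.

For $V$ and $s$ as in Lemma~\ref{lem-3-3}, the map
$(y,z)\mapsto s(z)s(y)^{-1}$ is adapted to $V$. Finitely many such sets
cover $L$. It therefore suffices to check that if $a_1$, $a_2$ are adapted
to $V_1$, $V_2$, respectively, then the $\Cinfty$ elementary map
\begin{equation*}
a(y,z)=a_2(y',z)\,a_1(y,z),\quad\text{where } y'=a_1(y,z)\cdot y,
\end{equation*}
is adapted to $V_1\cup V_2$. We have $a(z,z)=1$ and
$a(y,z)\cdot y=a_2(y',z)\cdot y'$. Let $(y,z)$ be near $(w,w)$. If
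$w\in V_1$, then $y'=z$, so $a_2(y',z)\cdot y'=z$. If $w\in V_2$, then
$(y',z)$ is near $(w,w)$ because $a_1(w,w)=1$, and again
$a_2(y',z)\cdot y'=z$.
\end{proof}

\begin{proposition}\label{prop-3-5}
Let $X$ be a metric space, $K\subseteq X$ a compact set, and
$h,f\colon X\to Y$ homotopic continuous maps. Then there is a $\C^0$
elementary map $g\colon X\to G$ such that $f(x)=g(x)\cdot h(x)$ for all
$x\in K$.
\end{proposition}

\begin{proof}
Let $F\colon X\times[0,1]\to Y$ be a homotopy from $h$ to $f$, and let
$\delta$ and $a$ be given by Lemma~\ref{lem-3-4} for $L=F(K\times[0,1])$.
By uniform continuity, there is a positive integer $m$ such that the maps
$f_j=F(\,\cdot\,,j/m)$ satisfy $\dist(f_{j-1}(x),f_j(x))<\delta$ for
$x\in K$ and $1\leq j\leq m$. The maps $g_j(x)=a(f_{j-1}(x),f_j(x))$ are
$\C^0$ elementary on $X$, and $f_j=g_j\cdot f_{j-1}$ on $K$. Take
$g=g_m\cdots g_1$.
\end{proof}

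\section{Proof of Theorem~\ref{th-1-1} and complements}\label{sec:4}

From now on $G$, $Y$, $X$ and $k$ are as in Theorem~\ref{th-1-1}. The two
preceding sections are linked by the next lemma.

\begin{lemma}\label{lem-4-1}
If $h\colon X\to Y$ is regular and $g\colon X\to G$ is $\C^k$ elementary,
then the map $x\mapsto g(x)\cdot h(x)$ is a limit of regular maps $X\to Y$
in the $\C^k$ topology.
\end{lemma}

\begin{proof}
Write $g$ as in Definition~\ref{def-3-2}. For each $j$, the Weierstrass
approximation theorem gives polynomial functions $u_{j,m}$ on $X$ that
converge to $u_j$ in the $\C^k$ topology, and Proposition~\ref{prop-2-2}
gives regular maps $\gamma_{j,m}\colon\R\to G$ that converge to
$t\mapsto\exp(tA_j)$ in the $\Cinfty$ topology. The maps
\begin{equation*}
X\to Y,\quad
x\mapsto\gamma_{1,m}(u_{1,m}(x))\cdots\gamma_{r,m}(u_{r,m}(x))\cdot h(x)
\end{equation*}
are regular and, by continuity of composition, converge to $g\cdot h$ as
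$m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-1-1}]
Only (b)$\Rightarrow$(a) remains to be shown. Assume (b), and let
$K\subseteq X$ be compact. By Proposition~\ref{prop-3-5} and
Lemma~\ref{lem-4-1} with $k=0$, there are regular maps $X\to Y$ that
converge to $f$ uniformly on $K$. This settles the case $k=0$.

Suppose that $k=\infty$, and let $\delta$ and $a$ be given by
Lemma~\ref{lem-3-4} for $L=f(K)$. By what has just been proved, some
regular map $h\colon X\to Y$ satisfies $\dist(h(x),f(x))<\delta$ for all
$x\in K$. The map $g(x)=a(h(x),f(x))$ is $\Cinfty$ elementary, and
$f=g\cdot h$ on $K$. By Lemma~\ref{lem-4-1}, there are regular maps
$X\to Y$ that converge to $f$ in the $\Cinfty$ topology on the interior of
$K$. Every compact subset of $X$ lies in the interior of a larger one, so
(a) follows.
\end{proof}

Transitivity of the action served only to ensure that $Y$ is nonsingular
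and that the orbit maps are submersions. The proof thus applies without
change to all $G$-varieties with these two properties, which are called
good $G$-spaces in \cite[Section~2]{BK}.

Finally, Section~\ref{sec:2} also yields the form of Chevalley's theorem
on which the original proof is based, namely Koll\'ar's
\cite[Proposition~A.1]{BK}.

\begin{corollary}\label{cor-4-2}
Every linear real algebraic group $G$ of dimension $d$ admits a regular
map $\varphi\colon\R^d\to G$ that sends $0$ to $1$ and has invertible
derivative at $0$.
\end{corollary}

\begin{proof}
The functions in Example~\ref{ex-2-1} have the same value and first
derivative at $0$ as their limits. Hence the regular curve
$\gamma_A=P\circ c_1$ from the proof of Proposition~\ref{prop-2-2}
satisfies $\gamma_A(0)=1$ and $\gamma_A'(0)=A$. Choose a basis
$A_1,\ldots,A_d$ of $\g$ and set
$\varphi(v)=\gamma_{A_1}(v_1)\cdots\gamma_{A_d}(v_d)$.
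\end{proof}

\end{document}
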